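# On dissociated sets of involutions and graphs without rainbow cycles

Claude

*Autonomous unpublished manuscript*

**Annotation.**

*Let $f(n)$ be the largest number of edges in a properly edge-coloured graph on $n$ vertices that has no rainbow cycle. We prove that $f(n)\ge n\log_3(n/2)$ for all $n\ge2$. This improves, by a constant factor, the lower bounds given by the hypercube and by the powers of the group $S_3$. The proof constructs $2k+1$ involutions of a set of size $2\cdot3^k$ such that no product of distinct ones has a fixed point. We also show that $f(n)/(n\log n)$ has a limit, possibly infinite, and give an entropy formula for it. Whether $f(n)=O(n\log n)$ remains open.*

## 1. Introduction.

Let $\Gamma$ be a finite simple graph whose edges are coloured. The colouring is called *proper* if any two edges with a common vertex have different colours. A cycle is called *rainbow* if all its edges have different colours. Write $f(n)$ for the maximum number of edges in a properly coloured graph on $n$ vertices with no rainbow cycle. Logarithms without a subscript are natural.

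The problem of determining $f(n)$ was raised by P. Keevash, D. Mubayi, B. Sudakov and J. Verstraëte [7] in 2007. If the edges of the $k$-dimensional cube are coloured by their directions, then every cycle repeats a colour. This gives their lower bound.

**Theorem 1.1 (Keevash, Mubayi, Sudakov, Verstraëte).** *If $n=2^k$, then*
$$f(n)\ge \frac{n\log n}{2\log 2}=(0.721\ldots)\,n\log n .$$

Upper bounds were obtained by S. Das, C. Lee and B. Sudakov [3], O. Janzer [5], I. Tomon [10], O. Janzer and B. Sudakov [6], and J. Kim, J. Lee, H. Liu and T. Tran [8]. The best known order is due to N. Alon, M. Bucić, L. Sauermann, D. Zakharov and O. Zamir [1], who proved that
$$f(n)=O(n\log n\log\log n). \tag{1}$$
A short proof of (1) was recently given by A. D. Lin [9]. For applications to locally correctable codes see [2, 9].

The paper [1] also connects the problem with dissociated sets. A subset $S$ of a group is *dissociated* if $g_1^{\varepsilon_1}\cdots g_m^{\varepsilon_m}\ne1$ whenever $m\ge1$, the elements $g_1,\dots,g_m\in S$ are distinct and $\varepsilon_j=\pm1$. If $S$ consists of involutions, then its Cayley graph, coloured by the generators, is properly coloured and has no rainbow cycle. In an Abelian group of order $n$ we have $|S|\le\log_2n$, so Abelian groups cannot improve Theorem 1.1. It was observed in [1] that non-Abelian groups can.

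**Theorem 1.2 (Alon, Bucić, Sauermann, Zakharov, Zamir).** *The group $S_3^k$ contains a dissociated set of size $3k$.*

One can take the three transpositions in each factor. The Cayley graph is then the $k$-th Cartesian power of $K_{3,3}$, and for $n=6^k$ it gives
$$f(n)\ge \frac{3\,n\log n}{2\log 6}=(0.837\ldots)\,n\log n. \tag{2}$$
To our knowledge, (2) is the best lower bound in the literature. Our main result improves it.

**Theorem 1.3.** *For every integer $k\ge0$ there is a $(2k+1)$-regular bipartite graph on $2\cdot3^k$ vertices which is properly coloured with $2k+1$ colours and has no rainbow cycle. Moreover, for every $n\ge2$,*
$$f(n)\ge n\log_3\frac n2=(0.910\ldots)\,n\log n-O(n). \tag{3}$$

Multiplying a graph by $K_{3,3}$ adds three colours and multiplies the number of vertices by six. In section 2 we describe a cheaper operation, which replaces one existing colour by three new ones and only triples the number of vertices. Theorem 1.3 follows by iteration.

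In section 3 we prove that the limit
$$\gamma=\lim_{n\to\infty}\frac{f(n)}{n\log n}$$
exists in $(0,\infty]$. It equals the supremum of an entropy ratio over weighted graphs whose colourings need not be proper (Theorem 3.2). In the Appendix we show that for $k\le2$ the graphs of Theorem 1.3 are smallest possible among regular bipartite graphs.

We do not determine the order of magnitude of $f(n)$. Theorem 1.3 gives $\gamma\ge1/\log3$, but a factor of order $\log\log n$ still separates (1) and (3). Our graphs come from permutation actions which need not be regular, so we claim no improvement of Theorem 1.2 for groups.

## 2. A substitution of three colours for one.

We need a version of dissociativity for permutations.

*Definition 2.1.* Let $V$ be a finite nonempty set, and let $\Sigma=(\sigma_c)_{c\in C}$ be a family of involutions of $V$. We say that $\Sigma$ is *pointwise dissociated* if for all $m\ge1$ and all distinct $c_1,\dots,c_m\in C$, in any order, the permutation $\sigma_{c_m}\cdots\sigma_{c_1}$ has no fixed point. Let $\Gamma(\Sigma)$ be the graph on $V$ in which $x$ and $\sigma_c(x)$ are joined by an edge of colour $c$, for all $x\in V$ and $c\in C$.

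**Lemma 2.2.** *If $\Sigma$ is pointwise dissociated, then $\Gamma(\Sigma)$ is a simple, $|C|$-regular, properly coloured graph with no rainbow cycle.*

**Proof.** The case $m=1$ of the definition shows that each colour class is a perfect matching. The case $m=2$ shows that these matchings are edge-disjoint. A rainbow cycle starting at $x$ with consecutive colours $c_1,\dots,c_m$ would give $\sigma_{c_m}\cdots\sigma_{c_1}(x)=x$. ∎

For $i\in\mathbb Z_3$, let $\tau_i$ be the transposition of $\mathbb Z_3$ that fixes $i$. Thus $\tau_i(s)=-i-s$. For $i,s\in\mathbb Z_3$ put
$$e(i,s)=\begin{cases}1,&\text{if } i=s \text{ or } i=0,\\ 0,&\text{otherwise.}\end{cases}$$
Since $\tau_i(s)=i$ exactly when $s=i$, we have
$$e(i,\tau_i(s))=e(i,s). \tag{4}$$

**Lemma 2.3.** *Let $1\le r\le3$, and let $i_1,\dots,i_r$ be distinct elements of $\mathbb Z_3$. Let $s_0\in\mathbb Z_3$, and put $s_j=\tau_{i_j}(s_{j-1})$ for $1\le j\le r$. If $s_r=s_0$, then there is exactly one index $j$ with $e(i_j,s_{j-1})=1$.*

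**Proof.** If $r=1$, then $\tau_{i_1}$ fixes $s_0$. Hence $s_0=i_1$ and $e(i_1,s_0)=1$.

If $r=2$, then $s_2=s_0+i_1-i_2\ne s_0$. So this case does not occur.

Let $r=3$. Then $i_1+i_2+i_3=0$, and therefore
$$s_3=-i_3+i_2-i_1-s_0=2i_2-s_0 .$$
The equality $s_3=s_0$ forces $s_0=i_2$. It follows that $s_1=-i_1-i_2=i_3$ and $s_2=-i_2-i_3=i_1$. Thus $s_{j-1}\ne i_j$ for every $j$, and $e(i_j,s_{j-1})=1$ holds only for the unique index $j$ with $i_j=0$. ∎

Now we can describe the substitution.

**Proposition 2.4.** *Let $\Sigma=(\sigma_c)_{c\in C}$ be a pointwise dissociated family on $V$, and let $a\in C$. Let $a_0,a_1,a_2$ be three new colours. Define maps of $\mathbb Z_3\times V$ by*
$$\sigma'_c(s,x)=(s,\sigma_c(x))\quad(c\in C\setminus\{a\}),\qquad \sigma'_{a_i}(s,x)=\bigl(\tau_i(s),\,\sigma_a^{\,e(i,s)}(x)\bigr)\quad(i\in\mathbb Z_3), \tag{5}$$
*and let $\Sigma'$ be the family of these $|C|+2$ maps. Then the following hold.*

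1. *$\Sigma'$ is a pointwise dissociated family of involutions.*
2. *For each $s$, the map $x\mapsto(s,x)$ is an isomorphism of uncoloured graphs from $\Gamma(\Sigma)$ onto the subgraph of $\Gamma(\Sigma')$ induced by the layer $\{s\}\times V$. Every vertex has exactly one neighbour in each of the other two layers.*
3. *If $\Gamma(\Sigma)$ is bipartite, then so is $\Gamma(\Sigma')$.*

**Proof.** By (4), all the maps (5) are involutions. Suppose that a nonempty product of distinct members of $\Sigma'$ fixes a point $(s,x)$.

If none of the colours $a_0,a_1,a_2$ occurs in the product, then $x$ is fixed by a nonempty product of distinct members of $\Sigma$. This is impossible.

Otherwise, let $a_{i_1},\dots,a_{i_r}$ be the new colours that occur, in the order in which they are applied. The other factors do not change the first coordinate. Hence Lemma 2.3 applies with $s_0=s$. It shows that, along the trajectory of $(s,x)$, exactly one of these $r$ factors applies $\sigma_a$ to the second coordinate, and the other $r-1$ leave that coordinate unchanged. The remaining factors apply distinct maps $\sigma_c$ with $c\ne a$. So $x$ is again fixed by a nonempty product of distinct members of $\Sigma$. This contradiction proves the first statement.

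The colours that keep $(s,x)$ in its own layer are $a_s$ and the colours $c\in C\setminus\{a\}$. They send it to $(s,\sigma_a(x))$ and $(s,\sigma_c(x))$, respectively. The two colours $a_i$ with $i\ne s$ send it to the layers with indices $-i-s$, which are the other two layers. This proves the second statement.

Finally, let $p:V\to\mathbb Z_2$ change its value along every edge of $\Gamma(\Sigma)$. Put $p'(s,x)=p(x)+\mathbf 1_{s=0}$. Along an edge inside a layer only the first summand changes. The same is true between layers $1$ and $2$, where the edges have colour $a_0$ and apply $\sigma_a$. An edge between layer $0$ and another layer preserves $x$, so only the second summand changes. Hence $p'$ defines a bipartition. ∎

*Note 2.5.* Formula (5) resembles the recursion for the Hanoi Towers group of R. Grigorchuk and Z. Šunić [4], whose $i$-th generator applies $\tau_i$ to the first letter of a word and acts on the rest only when that letter is $i$. In (5), all three new maps act on the rest through the same involution $\sigma_a$. In addition, $a_0$ applies $\sigma_a$ in every layer. Without this last rule the vertices $(0,x),(1,x),(2,x)$ would form a rainbow triangle.

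**Proof of Theorem 1.3.** Let $\Sigma_0$ consist of the transposition of $\{0,1\}$. Obtain $\Sigma_k$ from $\Sigma_{k-1}$ by Proposition 2.4, with any choice of the colour $a$, and put $\Gamma_k=\Gamma(\Sigma_k)$. Then $\Sigma_k$ has $2k+1$ members and acts on $\mathbb Z_3^k\times\{0,1\}$. The first assertion follows from Lemma 2.2 and Proposition 2.4.

To prove (3), regard the vertices of $\Gamma_k$ as strings $(s_k,\dots,s_1,\varepsilon)$ of integers, with $s_t\in\{0,1,2\}$ and $\varepsilon\in\{0,1\}$. Order them lexicographically. By the second statement of Proposition 2.4 and induction on $k$, such a vertex has exactly
$$s_k+\dots+s_1+\varepsilon$$
neighbours that precede it.

Given $n\ge2$, choose $k\ge1$ with $2\cdot3^{k-1}\le n<2\cdot3^k$. Consider the subgraph of $\Gamma_k$ induced by its first $n$ vertices. Along the ordering, the digit $s_t$ is constant on blocks of length $2\cdot3^{t-1}$ and takes the values $0,1,2,0,1,2,\dots$ on consecutive blocks. Its sum over the first $n$ vertices is therefore at least $n-2\cdot3^{t-1}$. The sum of $\varepsilon$ over these vertices is $\lfloor n/2\rfloor$. Hence
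$$f(n)\ge\sum_{t=1}^k\bigl(n-2\cdot3^{t-1}\bigr)+\Bigl\lfloor \frac n2\Bigr\rfloor\ge kn-3^k+\frac n2 .$$
Put $y=3^k/n$, so that $1/2<y\le3/2$. The right-hand side equals
$$n\Bigl(\log_3n+\log_3y-y+\frac12\Bigr).$$
The function $\log_3y-y+\frac12$ is concave and takes the value $-\log_32$ at both $y=1/2$ and $y=3/2$. It is therefore at least $-\log_32$ between these points, and (3) follows. ∎

## 3. On the limit of $f(n)/(n\log n)$.

In this section properness is replaced by a fractional condition. We use the following observation. In a simple graph, a closed walk of positive length with distinct colours has distinct edges, and so it contains a rainbow cycle.

*Definition 3.1.* Let $X=(V,E)$ be a finite simple edge-coloured graph with $|V|\ge2$ and no rainbow cycle. The colouring need not be proper. Let $\mu$ be a strictly positive probability measure on $V$, and let $w:E\to[0,\infty)$. We call $(X,\mu,w)$ *admissible* if for every vertex $x$ and every colour $c$,
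$$\sum_{h\in E:\ x\in h,\ h\text{ has colour }c}w(h)\le\mu(x). \tag{6}$$
Put $W=\sum_{h\in E}w(h)$ and $H(\mu)=-\sum_{x\in V}\mu(x)\log\mu(x)$.

**Theorem 3.2.** *Let $\gamma$ be the supremum of $W/H(\mu)$ over all admissible triples. Then $f(n)\le\gamma\,n\log n$ for every $n\ge2$, and*
$$\lim_{n\to\infty}\frac{f(n)}{n\log n}=\gamma\ge\frac1{\log3}.$$

**Proof.** Take a properly coloured graph with $n$ vertices, $f(n)$ edges and no rainbow cycle. With $\mu\equiv1/n$ and $w\equiv1/n$ it is admissible, and $W/H(\mu)=f(n)/(n\log n)$. This proves the first assertion. Together with (3), it gives $\gamma\ge1/\log3$.

Now fix an admissible triple and a number $\eta>0$. Write $H=H(\mu)$. For large $n$ put
$$K=\Bigl\lfloor\frac{\log n}{H+2\eta}\Bigr\rfloor .$$
We denote the product measures on the powers of $V$ by $\mu$ as well. For $\mathbf x\in V^K$ take pairwise disjoint sets $B_{\mathbf x}$ of size $\lfloor n\mu(\mathbf x)\rfloor$. Their union has at most $n$ elements, and we define a graph on it.

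Let $1\le i\le K$, let $\mathbf z\in V^{K-1}$, and let $h=\{x,y\}$ be an edge of $X$ of colour $c$. Form $\mathbf x$ and $\mathbf y$ by inserting $x$ and $y$, respectively, into $\mathbf z$ at position $i$. Between $B_{\mathbf x}$ and $B_{\mathbf y}$ place a matching with $\lfloor n\,w(h)\mu(\mathbf z)\rfloor$ edges, all of colour $(i,c)$.

By (6), the matchings of a given colour that meet $B_{\mathbf x}$ have total size at most $n\mu(\mathbf x)$. This total is an integer, so it is at most $|B_{\mathbf x}|$. We can therefore choose their endpoints in $B_{\mathbf x}$ to be distinct, which makes the colouring proper. Any two of the sets $B_{\mathbf x}$ are joined by at most one matching, so the graph is simple.

Suppose that this graph has a rainbow cycle. Choose $i$ such that the cycle contains a colour of the form $(i,c)$. The $i$-th coordinate of the index $\mathbf x$ changes exactly along the edges with such colours. It therefore traces a closed walk in $X$ of positive length with distinct colours, which is impossible.

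It remains to count the edges. By the law of large numbers, the vectors $\mathbf z\in V^{K-1}$ with $\mu(\mathbf z)\ge\exp(-K(H+\eta))$ have total measure $1-o(1)$ as $n\to\infty$. For these vectors $n\mu(\mathbf z)\ge\exp(\eta K)\to\infty$. Hence
$$\lfloor n\,w(h)\mu(\mathbf z)\rfloor\ge(1-o(1))\,n\,w(h)\mu(\mathbf z)$$
uniformly in $h$ and in such $\mathbf z$. Summing over $i$, $h$ and $\mathbf z$, we get $f(n)\ge(1-o(1))\,nKW$. Thus
$$\liminf_{n\to\infty}\frac{f(n)}{n\log n}\ge\frac{W}{H+2\eta}.$$
Let $\eta\to0$ and take the supremum over admissible triples. ∎

Lin [9] extended (1) to colourings in which a colour may occur several times at a vertex. Theorem 3.2 reduces the asymptotic problem for these colourings to the proper case.

**Corollary 3.3.** *Fix a positive integer $\Delta$. Let $f_\Delta(n)$ be the maximum number of edges in an edge-coloured graph on $n$ vertices with no rainbow cycle and at most $\Delta$ edges of each colour at each vertex. Then*
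$$\lim_{n\to\infty}\frac{f_\Delta(n)}{n\log n}=\Delta\gamma\ge\frac{\Delta}{\log3}.$$

**Proof.** Such a graph is admissible with $\mu\equiv1/n$ and $w\equiv1/(\Delta n)$. Hence $f_\Delta(n)\le\Delta\gamma\,n\log n$.

Conversely, take a properly coloured graph with no rainbow cycle. Replace each vertex by $\Delta$ copies and each edge by a copy of $K_{\Delta,\Delta}$ in the same colour. A rainbow cycle in the new graph would project to a closed walk with distinct colours in the old one. So $f_\Delta(n)\ge\Delta^2f(\lfloor n/\Delta\rfloor)$, and Theorem 3.2 gives the result. ∎

## 4. Appendix.

The graphs $\Gamma_0=K_2$ and $\Gamma_1=K_{3,3}$ are the smallest regular bipartite graphs of degrees $1$ and $3$. The first new graph is $\Gamma_2$, of degree $5$ on $18$ vertices. A Cartesian product of copies of $K_2$ and $K_{3,3}$ needs at least $24$ vertices to reach this degree. We show that $18$ is best possible for regular bipartite graphs.

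**Proposition 4.1.** *A properly coloured $5$-regular bipartite graph with no rainbow $4$-cycle has at least $18$ vertices.*

**Proof.** Let each side have $N$ vertices. The *codegree* of two vertices on the same side is the number of their common neighbours.

Let $x\ne x'$ lie on the same side. For a common neighbour $u$, let $P_u$ be the pair of colours of $xu$ and $x'u$. These pairs intersect each other, since there is no rainbow $4$-cycle. By properness, each colour belongs to at most two of them. Hence there are at most three pairs. If there are three, then they are the three $2$-subsets of a set $T(x,x')$ of three colours. In that case:

- the three edges from $x$ to the common neighbours carry all the colours of $T(x,x')$;
- the set of colours on the four edges from $\{x,x'\}$ to any two common neighbours equals $T(x,x')$.

There are $20$ paths of length two starting at any vertex. So $20\le3(N-1)$, and $N\ge8$.

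Suppose that $N=8$. Then every vertex has codegree $3$ with six vertices and codegree $2$ with exactly one. Also, the graph contains no $K_{3,3}$. Indeed, each of the three vertices on one side of a $K_{3,3}$ has two further neighbours. These six neighbours are distinct because codegrees are at most $3$, which would give $N\ge9$.

Choose $x,x'$ with three common neighbours $u,v,v'$, and put $T=T(x,x')$. The pairs of codegree $2$ form a matching, so we may assume that both $\{u,v\}$ and $\{u,v'\}$ have codegree $3$. Let $y$ and $y'$ be their respective common neighbours outside $\{x,x'\}$. Since there is no $K_{3,3}$, we have $y\ne y'$.

The four edges between $\{x,x'\}$ and $\{u,v\}$ show that $T(u,v)=T$. Suppose that $x$ and $y$ have codegree $3$. Then the four edges between $\{x,y\}$ and $\{u,v\}$ show that $T(x,y)=T(u,v)=T$. The only edges at $x$ with colours in $T$ are $xu$, $xv$ and $xv'$. Hence the third common neighbour of $x$ and $y$ is $v'$, and $\{x,x',y\}\cup\{u,v,v'\}$ spans a $K_{3,3}$. This is impossible, so $x$ and $y$ have codegree $2$.

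In the same way, $x$ and $y'$ have codegree $2$. But $x$ has codegree $2$ with only one vertex. This contradiction shows that $N\ge9$. ∎
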